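\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\vcg}{\mathsf{VCG}}
\newcommand{\myr}{\mathsf{Myerson}}
\newcommand{\spa}{\mathsf{SPA}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mv}{\mathsf{MV}}
\newcommand{\mec}{\mathsf{Mec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Prior-Independent Auctions for Heterogeneous Multi-Dimensional Bidders: the Trade-off up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruganesh, Mehta, Wang and Wang showed that a seller with one item, facing bidders with unknown and non-identical regular distributions, can always earn either a $1/\rho$ fraction of the optimal revenue or $\tau$ times the second-price revenue, where $\rho=\Theta(\ln\tau)$. We determine the best ratio $\rho$ up to an additive constant, and we extend the guarantee to multi-dimensional bidders under arbitrary downward-closed constraints. For one item the best ratio is $\ln\tau+2\ln\ln\tau+O(1)$. For $k\ge2$ identical items, with VCG in place of the second-price auction, it is $\ln(k\tau)+\ln\ln(k\tau)+O(1)$. Thus one item is harder than two when $\tau$ is large. In any environment with at most $k$ winners and independent regular item values, including those with additive or unit-demand bidders, we achieve $\rho=\ln(k\tau)+2\ln\ln(k\tau)+O(1)$ against the optimal Bayesian mechanism. This holds even if the VCG revenue is replaced by the optimal welfare after the most important bidder is removed. For that benchmark, our ratio is optimal up to an additive constant in every downward-closed set system.
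\end{abstract}

\section{Introduction}
The revenue-optimal auction of \cite{Mye81} is tailored to the bidders' value distributions. A \emph{prior-independent} auction \cite{DRY15} has no access to them, but is judged by its expected revenue all the same. When bidders are i.i.d., each bid tells the seller something about the other bidders, and constant approximations are possible. When bidders are heterogeneous, one of them may be on a scale that the others do not reveal, and no fraction of the optimal revenue can be guaranteed.

Guruganesh, Mehta, Wang and Wang \cite{GMWW24} proposed an either-or guarantee for this case: on each instance, the auction should approximate the optimal revenue within a ratio $\rho$, or else beat the VCG revenue by a factor $\tau$. For one item and independent regular values, their main theorem gives $\rho=O(\ln\tau)$, and they prove that $\rho\ge0.4\ln\tau$ is necessary. For $k$ identical items they obtain $\rho=O(\ln(k\tau)\ln k)$, and ask whether the dependence on $k$ can be removed. In this paper we ask what the optimal trade-off is, and whether it survives when the items differ and each bidder has many private values.

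\subsection{Our Results and Techniques}
\subsubsection*{Metric and Benchmarks}
Let $\opt$ be the optimal expected revenue of a seller who knows the distributions. For single-parameter bidders this is $\myr$, the revenue of Myerson's auction. We say that a prior-independent mechanism with expected revenue $\mec$ has \emph{ratio $\rho$ against $\tau\cdot\vcg$} if, on every instance,
\[
\mec\ \ge\ \min\Big(\frac1\rho\cdot\opt,\ \tau\cdot\vcg\Big).
\]
In general environments VCG can earn nothing, which makes this requirement empty. We therefore also use a larger benchmark $\mv$, essentially that of Micali and Valiant \cite{MV07}. It is the expected optimal welfare after removing, at each profile, the bidder whose removal hurts most. We always have $\mv\ge\vcg$. For one item, both equal the second-price revenue $\spa$.

\subsubsection*{Main results}
Throughout, $\tau\ge2$, and $O(1)$ is a term bounded in absolute value by a universal constant. Our main result (Section~\ref{sec:main}) applies to bidders whose values are linear in any number of independent private attributes, such as their values for individual items.

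\begin{theorem*}[Informal]
In every environment with at most $k$ winners and independent regular attributes, some prior-independent dominant-strategy mechanism earns at least
\[
\min\Big(\frac{\opt}{\ln(k\tau)+2\ln\ln(k\tau)+O(1)},\ \tau\cdot\mv\Big).
\]
In every downward-closed set system of rank $k$, only the $O(1)$ term can be improved.
\end{theorem*}

The number of bidders and the number of attributes do not enter the bound. Together with a separate auction for identical items (Section~\ref{sec:multi}), this settles both problems of \cite{GMWW24} up to an additive constant.

\begin{theorem*}[Informal]
For $k$ identical items and $n>k$ unit-demand bidders with independent regular values, the optimal ratio against $\tau\cdot\vcg$ is
\[
\begin{cases}
\ln\tau+2\ln\ln\tau+O(1)&\text{if }k=1,\\
\ln(k\tau)+\ln\ln(k\tau)+O(1)&\text{if }k\ge2.
\end{cases}
\]
\end{theorem*}

In particular, the dependence on $k$ cannot be removed. For one item, deterministic values admit the ratio $\ln\tau+\ln\ln\tau+O(1)$, so the point distributions used for the logarithmic lower bound of \cite{GMWW24} are not the hardest instances. Our positive results need only quasi-regularity, which is weaker than regularity. Their additive constants are large, and we have not tried to reduce them.

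\subsubsection*{Techniques}
An additive error of $O(1)$ in $\rho$ is a relative error of $O(1/\ln(k\tau))$ in revenue, so we cannot lose a constant factor in the main term. We keep track of the probability mass that a mechanism must spend to collect a given function of the bids, which we call the \emph{cost} of that function. The main term is the welfare, capped at a large multiple of a statistic that ignores the top bidder. It is collected by VCG with nearly log-uniform entry fees. Each error term is then collected by a separate auction of constant cost.

Two distributional facts make this work. First, every monotone homogeneous function of independent quasi-regular variables is quasi-regular. This controls both tails of the cap in any environment. Second, the expected welfare truncated at $s$ falls short of $\opt$ by an amount whose integral over all $s$ is $O(\opt^2)$. The loss from a random cap is therefore of second order, and it can be recovered at constant cost.

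The second $\ln\ln\tau$ for one item appears because the mean of the second value can exceed its median by a factor of about $\ln\tau$ on the relevant instances. With $k\ge2$ items, the seller can give up one item and base prices on the $k$-th value. The median of that value is at least half the mean of the $(k+1)$-st, so the term disappears.

\subsection{Related Work}
The closest work is \cite{GMWW24}, from which we take the either-or guarantee and the idea of limiting supply for identical items. Auctions that mark up the second price at random were developed for i.i.d.\ bidders in \cite{FILS15,AB20,HJL20}. Earlier prior-independent mechanisms for multi-dimensional bidders, such as \cite{DHKN11,GK16}, rely on having several bidders with the same distribution.

Micali and Valiant \cite{MV07} obtain a logarithmic fraction of their benchmark in combinatorial auctions without priors. Adding a randomly scaled fee to the VCG price is their idea. Log-uniform prices are standard in robust pricing (see \cite{HR14}), and splitting a benchmark among several auctions appears in \cite{CGL15}. Our lower bounds start from the equal-revenue method of \cite{GHKSW06}. As in \cite{HJ24}, they write one prior as a mixture of product distributions.

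Quasi-regularity appears in \cite{HR14} and is studied by Feng and Jin \cite{FJ24}, who prove that order statistics preserve it. Lemma~\ref{lem:closure} extends their theorem. After taking logarithms, it is a case of Bobkov's isoperimetric inequality for the uniform distance \cite{Bob96}; we include a short proof. Our bound on $\opt$ follows the core--tail method \cite{LY13,BILW14} and the separation of a favorite item in \cite{CDW16}.

\section{Preliminaries}\label{sec:prelim}
There are $n\ge2$ buyers and a finite set $J$ of \emph{attributes}, partitioned into nonempty sets $J_1,\dots,J_n$. Buyer $i$ privately knows the numbers $t_j>0$ for $j\in J_i$. All the $t_j$ are independent. An \emph{environment} is a public compact set $\mathcal A\subseteq[0,1]^J$ of outcomes, and buyer $i$ has value $v_i(a)=\sum_{j\in J_i}a_jt_j$ for outcome $a$. Utilities are quasi-linear. We assume that any buyer can be excluded, meaning that $\mathcal A$ is closed under setting the coordinates in any $J_i$ to zero. By rescaling attributes, we also assume $\max_{a\in\mathcal A}a_j=1$ for each $j$. Let $k$ be the largest number of buyers with a nonzero allocation in one outcome.

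A \emph{downward-closed set system} is the case of one attribute per buyer and $\mathcal A\subseteq\{0,1\}^n$; its rank is $k$. For additive or unit-demand buyers and $m$ different items, the attributes are buyer--item pairs, the outcomes are assignments or matchings, and $k\le\min(n,m)$. Any further downward-closed constraint on the pairs is allowed.

We define $\opt$ as the supremum of expected revenue over Bayesian incentive-compatible, interim individually rational mechanisms. Prior-independent mechanisms must be dominant-strategy incentive-compatible (DSIC) and individually rational at every profile. Ours have these properties for every outcome of their coins. Our lower bounds need them only in expectation over the coins.

For $S\subseteq[n]$, let $W(S)=\max_{a\in\mathcal A}\sum_{i\in S}v_i(a)$. This is monotone and subadditive in $S$. Write
\[
W=W([n]),\quad W_{-i}=W([n]\setminus\{i\}),\quad V_i=W(\{i\}),\quad V_{-i}=\max_{l\ne i}V_l,\quad B=\min_iW_{-i},
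\]
and let $\mv=\E[B]$. A superscript $(r)$ denotes the $r$-th largest term of a list.

VCG chooses a welfare-maximizing outcome $a^*$, and charges $p_i=v_i(a^*)-u_i$, where $u_i=W-W_{-i}$. Since $0\le u_i\le v_i(a^*)$, at most $k$ of the $u_i$ are nonzero. With $P=\sum_ip_i$ we have
\begin{equation}\label{eq:vcg}
P+\sum_lu_l=W,\qquad P+\sum_{l\ne i}u_l=W_{-i}.
\end{equation}
In particular $P\le B$, and so $\vcg=\E[P]\le\mv$.

We use two standard inequalities for independent variables. Harris's inequality says that nonnegative nondecreasing functions satisfy $\E[fg]\ge\E[f]\E[g]$. The Efron--Stein inequality says that $\Var(f)\le\sum_j\E[(f-f_j)^2]$ whenever each $f_j$ does not depend on the $j$-th variable.

\subsection{Regularity}
For a positive random variable $X$, let $G_X(x)=\Pr[X>x]$ and $\med(X)=\min\{x:G_X(x)\le1/2\}$.

\begin{definition}[\cite{HR14,FJ24}]
$X$ is \emph{quasi-regular} if $xG_X(x)/(1-G_X(x))\in[0,\infty]$ is nonincreasing in $x>0$.
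\end{definition}

A regular distribution has a concave nonnegative revenue curve $R(q)$ in quantile space. Then $R(q)/(1-q)$ is nondecreasing, so the distribution is quasi-regular. As in \cite{GMWW24}, point distributions count as regular. From now on all attributes are quasi-regular. The next four lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:tails}
Let $X$ be quasi-regular with median $m$.
\begin{enumerate}
\item For all $x>0$, we have $\Pr[X>x]\le m/x$ and $\Pr[X\le x]\le x/m$.
\item For $x\ge s\ge m$, we have $xG_X(x)\le2sG_X(s)$. Also $\int_s^\infty G_X^2\le2mG_X(s)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:closure}
If $f:(0,\infty)^J\to(0,\infty)$ is continuous, nondecreasing and homogeneous of degree one, then $f(t)$ is quasi-regular.
\end{lemma}

This covers $W$, $B$, $\max_jt_j$, the $V_i$, their order statistics, and positive combinations of these. We apply Lemma~\ref{lem:tails} to such variables without further comment.

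\begin{lemma}\label{lem:order}
Let $X_1,\dots,X_n$ be independent and quasi-regular, $1\le r<n$, and $s\ge\med(X^{(r)})$. Then $\int_s^\infty\Pr[X^{(r+1)}>x]\d x\le2s\Pr[X^{(r+1)}>s]$.
\end{lemma}

The last lemma is a form of the inequality of Hoffmann-J{\o}rgensen \cite{Hof74}.

\begin{lemma}\label{lem:hj}
Let $\zeta_1,\dots,\zeta_N$ be independent, and let $F(S)$ be a function of $(\zeta_j)_{j\in S}$. Suppose $F$ is monotone and subadditive in $S$, with $F(\emptyset)=0$ and $F(\{j\})\le s$ for all $j$. Then $\Pr[F([N])>2x+s]\le\Pr[F([N])>x]^2$ for all $x>0$.
\end{lemma}

\subsection{The Entry-Fee and Sole-Winner Mechanisms}
\begin{definition}[Cost]
A function $h(t)$ has \emph{cost at most $c$} if there is a prior-independent mechanism with nonnegative payments whose expected revenue at every profile $t$ is at least $h(t)/c$.
\end{definition}

If $h$ and $h'$ have costs at most $c$ and $c'$, and $\lambda>0$, then $h+\lambda h'$ has cost at most $c+\lambda c'$: run the two mechanisms with probabilities proportional to $c$ and $\lambda c'$. VCG shows that $P$ has cost at most $1$. Let $\star$ be the buyer with the largest $V_i$, with ties broken in a fixed order.

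\begin{lemma}\label{lem:blocks}
For each $i$, let $\nu_i$ be a measure on $[0,\infty)$ of mass at most $c$ that depends only on the other buyers' reports. Then each of
\[
\sum_i\int_{[0,u_i]}f\d\nu_i(f)\qquad\text{and}\qquad\int_{[0,V_\star]}f\d\nu_\star(f)
\]
has cost at most $c$.
\end{lemma}
\begin{proof}
Draw $f_i$ from $\nu_i/c$, with $f_i=\infty$ for the remaining probability. The \emph{entry-fee mechanism} gives buyer $i$ her part of $a^*$ at price $p_i+f_i$ if $u_i\ge f_i$, and excludes her otherwise. Truthful reporting gives her utility $(u_i-f_i)^+$, and no report gives more. The \emph{sole-winner mechanism} excludes everyone but $\star$. If $V_\star\ge f_\star$, it gives her a favorite outcome at price $\max(V_{-\star},f_\star)$; otherwise it excludes her too. Truthful reporting gives buyer $i$ utility $(V_i-\max(V_{-i},f_i))^+$, and again no report gives more. The expected revenues are at least $1/c$ times the two expressions.
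\end{proof}

\section{Main Result: General Environments}\label{sec:main}
\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For every environment and every $\tau\ge2$, some prior-independent DSIC mechanism satisfies
\[
\mec\ge\min\Big(\frac{\opt}{\ln(k\tau)+2\ln\ln(k\tau)+C},\ \tau\cdot\mv\Big)
\]
for all independent quasi-regular attributes. In particular, the same holds with $\vcg$ in place of $\mv$.
\end{theorem}

With the lower bound of Theorem~\ref{thm:lower}, the case of one item reads as follows.

\begin{corollary}\label{cor:single}
For one item and any $n\ge2$ buyers with independent regular values, the optimal ratio against $\tau\cdot\spa$ is $\ln\tau+2\ln\ln\tau+O(1)$.
\end{corollary}

We first construct the mechanism and bound its revenue at each profile. We then bound $\opt$ and $\mv$, and compare.

\subsection{The Mechanism}
Let $K=1+\ln k$, fix a parameter $A\ge K^2$, and define
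\[
Y=V^{(2)}+\frac BK,\qquad\Phi=\min(W,AY),\qquad\Psi=\frac{\Phi^2}{AY}.
\]

\begin{lemma}\label{lem:cost}
$\Phi$ has cost at most $\ln(kA)+31$, and $\Psi$ has cost at most $40$.
\end{lemma}
\begin{proof}
Let $D=W_{-\star}$, $\Gamma=\sqrt{V_\star D/K}$ and $Y_i=V_{-i}+W_{-i}/K\ge Y$. We have
\begin{equation}\label{eq:D}
W\le D+V_\star,\qquad D\le2B,\qquad\sum_i\min(u_i,W_{-i})\le2D.
\end{equation}
The first is subadditivity. The second holds because $D\le W\le W_{-i}+V_i\le2W_{-i}$ for $i\ne\star$. The third follows from \eqref{eq:vcg}, which gives $\sum_{i\ne\star}u_i\le D$.

\medskip\noindent\textbf{Step (1):} \emph{$D/K$ has cost at most $4$.} Use entry fees with density $1/f$ on $[W_{-i}/(2k),W_{-i}]$, together with VCG. At cost $1+\ln(2k)\le2K$, this collects
\[
P+\sum_i\Big(\min(u_i,W_{-i})-\frac{W_{-i}}{2k}\Big)^+.
\]
If $u_i\le W_{-i}$ for all $i$, this is at least $W-k\cdot W/(2k)\ge D/2$. Otherwise some $i$ has $V_i\ge u_i>W_{-i}\ge V_{-i}$. Then $i=\star$, and her term alone is at least $D/2$.

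\medskip\noindent\textbf{Step (2):} \emph{$\Gamma$ has cost at most $5$.} Use the sole-winner mechanism with density $\frac12\sqrt{W_{-i}/K}\,f^{-3/2}$ on $[W_{-i}/K,\infty)$. This has mass $1$ and collects $(\Gamma-D/K)^+$. Now add Step (1).

\medskip\noindent\textbf{Step (3):} \emph{The cost of $\Phi$.} Let $\delta_i=\sqrt{V_{-i}/(KW_{-i})}\le1$. Use entry fees with density
\[
\frac{1-\delta_i}f\ \text{ on }\Big[\frac{W_{-i}}{kK},W_{-i}\Big],\qquad\frac1f\ \text{ on }[W_{-i},AY_i].
\]
Since $Y_i/W_{-i}=(1+K^2\delta_i^2)/K$ and $\ln(1+x^2)\le x$ for $x\ge0$, the mass is
\[
\ln(kA)+\ln(1+K^2\delta_i^2)-\delta_i\ln(kK)\le\ln(kA)+K\delta_i-(K-1)\delta_i\le\ln(kA)+1.
\]
Adding VCG, at total cost $\ln(kA)+2$ we collect at least $P+\sum_i\min(u_i,AY_i)-\Delta$, where
\[
\Delta=\sum_i\min\Big(u_i,\frac{W_{-i}}{kK}\Big)+\sum_i\delta_i\min(u_i,W_{-i}).
\]
By \eqref{eq:vcg}, the amount collected is at least $\Phi-\Delta$. By \eqref{eq:D}, the first sum in $\Delta$ is at most
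\[
\min(W/K,2D)\le D/K+\min(V_\star/K,2D)\le D/K+\sqrt2\,\Gamma.
\]
Also $\delta_i\le\sqrt{2V_\star/(KD)}$, so the second sum is at most $2\sqrt2\,\Gamma$. Hence $\Delta\le D/K+5\Gamma$, which has cost at most $29$.

\medskip\noindent\textbf{Step (4):} \emph{The cost of $\Psi$.} If $V_\star\le D$, then $W\le2D$ and $Y\ge D/(2K)$, so $\Psi\le8KD/A\le8D/K$. If $V_\star>D$, then $B=D$, $Y_\star=Y$ and $W\le2V_\star$. In this case the sole-winner mechanism with $\nu_i$ the uniform distribution on $[0,AY_i]$ collects $\min(V_\star,AY)^2/(2AY)\ge\Psi/8$. Mixing the two mechanisms covers both cases at cost $8\cdot4+8=40$.
\end{proof}

\subsection{An Upper Bound for \texorpdfstring{$\opt$}{OPT}}
Let $Z=\max_jt_j$, $z=\med(Z)$ and $w=\med(W)$. Our normalization gives $Z\le W$, so $z\le w$. Let $W^{[s]}$ be the optimal welfare when each $t_j$ is replaced by $\min(t_j,s)$. Write $q_j=G_{t_j}$ and $Q=\sum_jq_j$. For $x\ge z$, independence and inclusion--exclusion give
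\begin{equation}\label{eq:Q}
Q(x)\le-\ln(1-G_Z(x))\le2G_Z(x),\qquad Q(x)\le G_Z(x)+\tfrac12Q(x)^2.
\end{equation}

\begin{lemma}\label{lem:core}
For every $s\ge z$, we have $\opt\le\E[W^{[s]}]+\int_s^{9s}G_Z+12zG_Z(s)$.
\end{lemma}
\begin{proof}
Fix a Bayesian mechanism and a buyer $i$. Let $\pi\in[0,1]^{J_i}$ be her interim allocation and $\Lambda$ her interim utility, both functions of her type. Extend $\Lambda$ to all types by letting each type choose among the interim allocation--payment pairs and the outside option. Then $\Lambda$ is convex and nonnegative, its slopes in each coordinate lie in $[0,1]$, and $\pi$ is a subgradient. Her interim payment is $\sum_{j\in J_i}\pi_jt_j-\Lambda$.

Let $\theta_j$ be the maximum of $s$ and her attributes other than $t_j$. Then
\[
t_j=\min(t_j,s)+(\min(t_j,\theta_j)-s)^++(t_j-\theta_j)^+.
\]
At most one $j\in J_i$ has $t_j>\theta_j$. Hence her payment is at most
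\begin{equation}\label{eq:pay}
\sum_{j\in J_i}\pi_j\min(t_j,s)+\sum_{j\in J_i}(\min(t_j,\theta_j)-s)^++\sum_{j\in J_i}\mathbf 1[t_j>\theta_j]\big(\pi_j(t_j-\theta_j)-\Lambda\big).
\end{equation}
Take expectations and sum over buyers. The first sums contribute at most $\E[W^{[s]}]$, by feasibility. The second contribute $\sum_j\int_s^\infty q_j(x)\Pr[\theta_j>x]\d x\le\int_s^\infty Q^2$.

For the third, fix $j$ and the buyer's other attributes. Let $\gamma$ be the right derivative of $\Lambda$ in $t_j$. It is nondecreasing with values in $[0,1]$, and $\pi_j\le\gamma(t_j)$. When $t_j>\theta_j$,
\[
\pi_j(t_j-\theta_j)-\Lambda\le\gamma(t_j)(t_j-\theta_j)-\int_{\theta_j}^{t_j}\gamma=\int_{(\theta_j,t_j]}(r-\theta_j)\d\gamma(r).
\]
So the $j$-th term has expectation at most $\sup_{r>s}(r-s)\Pr[t_j\ge r]=\sup_{r>s}(r-s)q_j(r)$. We claim that $(r-s)q_j(r)\le\int_s^{9s}q_j$. For $r\le9s$ this is monotonicity of $q_j$. For $r>9s$, Lemma~\ref{lem:tails} gives $q_j(x)\ge rq_j(r)/(2x)$ on $[s,9s]$, and $\ln9>2$.

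Altogether $\opt\le\E[W^{[s]}]+\int_s^{9s}Q+\int_s^\infty Q^2$. By \eqref{eq:Q}, the two integrals total at most $\int_s^{9s}G_Z+6\int_s^\infty G_Z^2$. Lemma~\ref{lem:tails} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:opt}
Let $U(s)=\E[\min(W,s)]$. Then $\opt\le162w$, and
\[
\int_0^\infty(\opt-U(s))^+\d s\le306\cdot\opt^2.
\]
\end{lemma}
\begin{proof}
Let $s\ge w$ and $g=G_W(s)\ge G_Z(s)$. Apply Lemma~\ref{lem:hj} to $F(S)=\max_a\sum_{j\in S}a_j\min(t_j,s)$ for $S\subseteq J$. It gives
\[
\E[(W^{[s]}-3s)^+]=2\int_s^\infty\Pr[W^{[s]}>2x+s]\d x\le2\int_s^\infty G_W^2\le4wg.
\]
Let $W^j\le W$ be the optimal welfare with $t_j$ set to zero. At every profile,
\[
\min(W^{[s]},3s)+(\min(Z,9s)-s)^+\le\min(W,9s)+\sum_j\mathbf 1[t_j>s]\min(W^j,9s).
\]
Indeed, if $Z\le s$ then $W^{[s]}=W$, and if $Z=t_j>s$ then $W^{[s]}\le s+W^j$ and $Z\le W$. Since $W^j$ is independent of $t_j$, the right side has expectation at most $(1+Q(s))U(9s)\le(1+2g)U(9s)$. Combining these bounds with Lemma~\ref{lem:core} and $U(9s)\ge w/2$, we get
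\[
\opt\le(1+2g)U(9s)+16wg\le(1+34g)U(9s).
\]
Taking $s=w$ gives $\opt\le18\cdot9w$. We also get $\opt-U(9s)\le34G_W(s)\opt$. This last inequality holds for $s<w$ as well, since $G_W(s)>1/2$ there. Therefore
\[
\int_0^\infty(\opt-U(s))^+\d s=9\int_0^\infty(\opt-U(9s))^+\d s\le306\cdot\opt\int_{\{s:\,U(s)<\opt\}}G_W(s)\d s.
\]
The last integral is at most $\opt$, because $U(s)=\int_0^sG_W$.
\end{proof}

\subsection{Completing the Proof}
The next lemma says that a heavy tail of $B$ can only come from $V^{(2)}$.

\begin{lemma}\label{lem:mv}
$\mv\le5\E[V^{(2)}]+10\med(B)$.
\end{lemma}
\begin{proof}
Fix $x>0$ and let $F(S)=W(\{i\in S:V_i\le x\})$. If $V^{(2)}\le x$, at most one buyer is left out, so $B\le F([n])$. In every case $B\ge F([n])-x$, by subadditivity. Lemma~\ref{lem:hj} now gives
\[
G_B(5x)\le\Pr[V^{(2)}>x]+\Pr[F([n])>2x]^2\le\Pr[V^{(2)}>x]+G_B(x)^2.
\]
Integrate over $x$, and use $\int_0^\infty G_B^2\le2\med(B)$ from Lemma~\ref{lem:tails}.
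\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1=306\cdot162^2\cdot432$ and $L=1+\ln(k\tau)$. Set
\[
A=c_2\tau L^2,\qquad\rho=\ln(kA)+31+40c_1,
\]
where the universal constant $c_2\ge1$ is large enough that
\begin{equation}\label{eq:A}
A\ge2\tau\rho\,(25+10\ln A+20K).
\end{equation}
Such a constant exists because the right side is $O((1+\ln c_2)^2\tau L^2)$. Note that $A\ge K^2$ and $\rho=\ln(k\tau)+2\ln\ln(k\tau)+O(1)$. By Lemma~\ref{lem:cost}, there is a prior-independent mechanism with
\[
\rho\cdot\mec\ge\E[\Phi]+c_1\E[\Psi].
\]
Let $y=\med(Y)$ and $T=Ay$. Both $W$ and $Y$ are nondecreasing in $t$, so Harris's inequality gives
\begin{equation}\label{eq:harris}
\E[\Phi]\ge\int_0^\infty G_W(x)\Pr[AY>x]\d x.
\end{equation}

\noindent\textbf{Case (1):} If $w\le T$, we show $\rho\cdot\mec\ge\opt$. By \eqref{eq:harris} and Lemmas~\ref{lem:tails} and~\ref{lem:opt},
\[
\E[\Phi]\ge\int_0^TG_W(x)\Big(1-\frac xT\Big)\d x=\frac1T\int_0^TU(s)\d s\ge\opt-\frac{306\cdot162^2w^2}T.
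\]
By Lemma~\ref{lem:tails}, with probability at least $1/2$ we have both $W>w/6$ and $T/6<AY\le6T$. On this event $\Psi\ge w^2/(216T)$. Hence $\E[\Psi]\ge w^2/(432T)$, and $c_1\E[\Psi]$ covers the error term.

\medskip\noindent\textbf{Case (2):} If $w>T$, we show $\mec\ge\tau\cdot\mv$. Let $\sigma=w/A>y$ and $\mu=\E[\min(Y,\sigma)]$. Then $\mu\ge y/2$ and $\mu\ge\sigma G_Y(\sigma)$. By \eqref{eq:harris},
\[
\E[\Phi]\ge\frac12\int_0^w\Pr[AY>x]\d x=\frac{A\mu}2.
\]
Lemma~\ref{lem:tails} gives $G_Y(x)\le2\mu/x$ for $x\ge\sigma$. The $V_i$ are independent and quasi-regular, and $w\ge\med(V^{(1)})$. So Lemma~\ref{lem:order} and $V^{(2)}\le Y$ give
\[
\E[V^{(2)}]\le\int_0^wG_Y+2wG_Y(w)\le(5+2\ln A)\mu.
\]
Also $\med(B)\le Ky\le2K\mu$. By Lemma~\ref{lem:mv}, $\mv\le(25+10\ln A+20K)\mu$. Now \eqref{eq:A} yields $\rho\cdot\mec\ge A\mu/2\ge\rho\tau\cdot\mv$.
\end{proof}

\subsection{Lower Bounds}
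\begin{theorem}\label{thm:lower}
Consider any downward-closed set system of rank $k$ with $n\ge2$ buyers, and let $\tau\ge2$. If a prior-independent DSIC mechanism has ratio $\rho$ against $\tau\cdot\mv$ for all independent regular values, then $\rho\ge\ln(k\tau)+2\ln\ln(k\tau)-O(1)$.
\end{theorem}

We use the equal-revenue distribution, $\Pr[v>x]=1/x$ for $x\ge1$. No posted price earns more than $1$ from it. By \cite{Mye81}, a buyer whose value is drawn from it independently of the others pays at most $1$ in expectation in any DSIC, individually rational mechanism.

\begin{lemma}\label{lem:er}
Let $\Sigma$ be the sum of the largest $d-1$ of $d\ge2$ independent equal-revenue values. If $H\ge e$ and $d(1+\ln H)\le0.8H$, then $\E[\min(\Sigma,H)]\ge d(\ln H-3)$.
\end{lemma}
\begin{proof}
The sum $S=\sum_{i=1}^d\min(v_i,H)$ has mean $\mu=d(1+\ln H)$ and variance at most $2dH$. Since $(S-H)^+\le(S-\mu)^2/(4(H-\mu))$, we get $\E[\min(S,H)]\ge\mu-2.5d$. Dropping the smallest value loses at most its mean, which is $d/(d-1)\le d$.
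\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\ln(k\tau)$. We may assume that $\ell$ exceeds a large constant. We may also replace $\rho$ by $\max(\rho,\ell)$: this weakens the guarantee, and the bound we derive exceeds $\ell$. Choose $d=\max(k,2)$ buyers of whom any $d-1$ can be served together, and let $H=\tau\rho(d-1)$. Since $k/2\le d-1\le k$ and $(1+\ln H)/H$ is decreasing,
\begin{equation}\label{eq:H}
\frac{d(1+\ln H)}H\le\Big(\frac12+\frac2{k\tau}\Big)\frac{1+\ell+\ln\ell}\ell\le0.8.
\end{equation}
Give the chosen buyers independent equal-revenue values, with maximum $R$, and give all others a small value $\varepsilon$. The mechanism earns at most $d+n\varepsilon$. We now write this prior as a mixture of regular instances.

\medskip\noindent\textbf{Case (1):} If $R\le H$, condition on all values. In the resulting instance of point distributions, $\opt\ge\Sigma$ and $\mv\ge d-1$. So $\rho\cdot\mec\ge\min(\Sigma,H)$.

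\medskip\noindent\textbf{Case (2):} If $R>H$, condition only on $R$ and on the buyer who holds it. The other $d-1$ chosen values are then independent, with density proportional to $x^{-2}$ on $[1,R]$. This distribution has virtual value $x^2/R$, so it is regular, and its mean is at least $\ln R$. As $B$ is at least the sum of these $d-1$ values, $\mv\ge(d-1)\ln H$. Also $\opt\ge R$. So $\rho\cdot\mec\ge\min(R,H\ln H)$.

\medskip
Average over the instances, and use $\Pr[R>x]\ge d/x-d^2/(2x^2)$, $d\le H$ and Lemma~\ref{lem:er}:
\[
\rho(d+n\varepsilon)\ge\E[\min(\Sigma,H)]+\int_H^{H\ln H}\Pr[R>x]\d x\ge d(\ln H+\ln\ln H-4).
\]
Let $\varepsilon\to0$. Since $H\ge k\tau\ell/2$, we obtain $\rho\ge\ell+2\ln\ell-5$.
\end{proof}

Leaving some values random in Case (2) is necessary. For one item and point distributions, Lemma~\ref{lem:cost} with $A$ a large constant times $\tau\ln\tau$ gives ratio $\ln\tau+\ln\ln\tau+O(1)$.

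\section{Selling Multiple Identical Items}\label{sec:multi}
We now sell $k\ge2$ identical items to $n>k$ unit-demand buyers with values $v_1,\dots,v_n$. Here $\opt=\myr$ and $\vcg=k\E[v^{(k+1)}]$.

\begin{theorem}\label{thm:multi}
For $n>k\ge2$ and $\tau\ge2$, the optimal ratio against $\tau\cdot\vcg$ is $\ln(k\tau)+\ln\ln(k\tau)+O(1)$. The upper bound holds for independent quasi-regular values, and the lower bound holds for point distributions.
\end{theorem}

Let $M(x)=\min(k,|\{i:v_i>x\}|)$ and $m(x)=\E[M(x)]$. As before, $Z=v^{(1)}$ has median $z$. Note that $m\ge G_Z$, so $m(x)\ge1/2$ for $x<z$. For a parameter $A\ge1$, in this section we redefine
\[
Y=v^{(k)},\qquad\Phi=\int_0^{AY}M(x)\d x,\qquad\Psi=\frac1{AY}\int_0^{AY}xM(x)\d x,\qquad U(s)=\int_0^sm.
\]

\begin{lemma}\label{lem:multicost}
$\Phi$ has cost at most $\ln A+2$, and $\Psi$ has cost at most $3$.
\end{lemma}
\begin{proof}
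For $\lambda\ge1$, offer an item to each of the top $k-1$ buyers at price $\lambda Y$. This is the DSIC threshold mechanism of \cite{GMWW24} with capacity $k-1$, and it earns at least $\lambda YM(\lambda Y)$. Weighting $\lambda\in[1,A]$ by the density $1/\lambda$ collects the part of $\Phi$ over $[Y,AY]$ at cost $\ln A$. The density $1/A$ collects the same part of $\Psi$ at cost at most $1$. In both integrals the part over $[0,Y]$ is at most $kY$. This has cost at most $2$, because $\lambda=1$ earns $(k-1)Y$.
\end{proof}

\subsection{An Upper Bound for \texorpdfstring{$\myr$}{Myerson}}
\begin{lemma}\label{lem:multiopt}
Let $I=\int_0^zx\,m(x)\d x$. Then $\int_0^\infty(\myr-U(s))^+\d s\le4681\cdot I$.
\end{lemma}
\begin{proof}
Write $h(s)=(\myr-U(s))^+$. Since $U(s)=\E[W^{[s]}]$ and $G_Z\le m$, Lemma~\ref{lem:core} gives $h(z)\le10z$, and $h(9s)\le12z\,m(s)$ for $s\ge z$. Hence
\[
\int_{9z}^\infty h\le108z\int_{\{s\ge z:\,U(s)<\myr\}}m(s)\d s\le108z\,h(z).
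\]
Also $\int_z^{9z}h\le8z\,h(z)$, and $\int_0^zh\le z\,h(z)+\int_0^z(U(z)-U(s))\d s=z\,h(z)+I$. The total is at most $I+1170z^2$, and $I\ge z^2/4$.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $c_3=48\cdot4681$, $A=c_4k\tau\ln(k\tau)$ and $\rho=\ln A+2+3c_3$. Choose the universal constant $c_4$ so that $A\ge192k\tau\rho$. Then $\rho$ has the claimed form, and Lemma~\ref{lem:multicost} gives a mechanism with $\rho\cdot\mec\ge\E[\Phi]+c_3\E[\Psi]$. Let $y=\med(Y)$ and $T=Ay$. By Harris's inequality and Lemma~\ref{lem:tails},
\begin{equation}\label{eq:multi}
\E[\Phi]\ge\int_0^Tm(x)\Big(1-\frac xT\Big)\d x=\frac1T\int_0^TU(s)\d s.
\end{equation}

\noindent\textbf{Case (1):} Suppose $z\le T/24$. By \eqref{eq:multi} and Lemma~\ref{lem:multiopt}, $\E[\Phi]\ge\myr-4681I/T$. The event $\mathcal E=\{T/24<AY\le24T\}$ fails with probability at most $1/12$.

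Deleting a buyer lowers $M(x)$ by $0$ or $1$, and at most $M(x)$ buyers lower it. By Efron--Stein, $\Var(M(x))\le m(x)$. For $x<z$ this gives $\E[M(x)^2]\le3m(x)^2$, so $\E[M(x)\mathbf 1_{\mathcal E^c}]\le m(x)/2$ by Cauchy--Schwarz. Therefore
\[
\E[\Psi]\ge\frac1{24T}\int_0^zx\E[M(x)\mathbf 1_{\mathcal E}]\d x\ge\frac I{48T},
\]
and $\rho\cdot\mec\ge\myr$.

\medskip\noindent\textbf{Case (2):} Suppose $z>T/24$. The first integrand in \eqref{eq:multi} is at least $1/4$ on $[0,T/24]$, so $\E[\Phi]\ge Ay/96\ge2k\tau\rho y$. Lemma~\ref{lem:order} with $r=k$ and $s=y$ gives $\E[v^{(k+1)}]\le2y$. Hence $\mec\ge\tau\cdot\vcg$.

\medskip\noindent\textbf{Lower bound.} Consider a mechanism with ratio $\rho$ on point distributions. As in Theorem~\ref{thm:lower}, assume that $\ell=\ln(k\tau)$ is large and $\rho\ge\ell$. Let $d=k+1$ and $H=\tau\rho k$, so that \eqref{eq:H} holds. Give $d$ buyers independent equal-revenue values, and the others value $\varepsilon$. Each realization, viewed as an instance, has $\myr\ge\Sigma$ and $\vcg\ge k$. By Lemma~\ref{lem:er}, $\rho(d+n\varepsilon)\ge\E[\min(\Sigma,H)]\ge d(\ln H-3)$. Letting $\varepsilon\to0$ gives $\rho\ge\ell+\ln\ell-3$.
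\end{proof}

\section{Conclusions}
We determined the either-or trade-off up to an additive constant for any number of identical items against $\vcg$, and for every downward-closed set system against $\mv$. Multi-dimensional bidders can be handled with the same ratio as set systems.

Two questions remain. Against the smaller benchmark $\vcg$, the worst ratio over environments with $k\ge2$ winners lies between the bounds of Theorems~\ref{thm:multi} and~\ref{thm:main}, which differ by $\ln\ln(k\tau)+O(1)$. We also do not know whether the $O(1)$ term in Corollary~\ref{cor:single} converges as $\tau\to\infty$.

\appendix
\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Let $\phi(x)=xG_X(x)/(1-G_X(x))$. For $x\ge m$, we have $xG_X(x)\le\phi(x)\le\phi(m)\le m$. For $x<x'<m$, we have $x/(1-G_X(x))\ge\phi(x)\ge\phi(x')\ge x'$, and we let $x'\to m$. The other ranges in Statement 1 are trivial. For Statement 2, $xG_X(x)\le\phi(s)\le2sG_X(s)$. Thus $G_X(x)^2\le2msG_X(s)/x^2$, which we integrate over $x\ge s$.
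\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $o_j=(1-G_{t_j})/G_{t_j}$ and $\psi_j(r)=\min\{x:o_j(x)\ge r\}$ for $r>0$. Quasi-regularity says $o_j(cx)\ge c\,o_j(x)$ for $c\ge1$, so $\psi_j(cr)\le c\,\psi_j(r)$. We may write $t_j=\psi_j(e^{\eta_j})$, where the $\eta_j$ are independent with the logistic distribution function $F(r)=e^r/(1+e^r)$.

Let $X=f(t)$ and fix $x>0$. The set $E$ of vectors $\eta$ for which $X>x$ is upward closed. Put $g(\theta)=\Pr[\eta-\theta\mathbf 1\in E]$. Then $g(0)=G_X(x)$. For $\theta\ge0$, subtracting $\theta\mathbf 1$ from $\eta$ divides each $t_j$, and hence $X$, by at most $e^\theta$. So $G_X(e^\theta x)\le g(\theta)$.

Let $\beta_j$ be the probability that $\eta-\theta\mathbf 1\in E$ given all coordinates except $\eta_j$. Each section of $E$ is a half-line, the empty set or the whole line, and $F'=F(1-F)$. Hence the derivative with respect to the shift in coordinate $j$ is $-\E[\beta_j(1-\beta_j)]$. By the chain rule, and Efron--Stein for the indicator of the event,
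\[
g'(\theta)=-\sum_j\E[\beta_j(1-\beta_j)]\le-g(\theta)(1-g(\theta)).
\]
The logistic density is positive, so $g$ is identically $0$, identically $1$, or always in $(0,1)$. In the last case, the display shows that $e^\theta g(\theta)/(1-g(\theta))$ is nonincreasing. In all cases,
\[
\frac{e^\theta G_X(e^\theta x)}{1-G_X(e^\theta x)}\le\frac{G_X(x)}{1-G_X(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $N=|\{i:X_i>s\}|$ and $b_i=\Pr[X_i>s]$. Then $\Pr[N\le r-1]\ge1/2$. Fix $c\ge1$ and reweight the probability space in proportion to $c^{-N}$. The events $X_i>s$ stay independent, and their probabilities become $b_i/(b_i+c(1-b_i))$. By quasi-regularity, this is at least the original probability that $X_i>cs$. Hence
\[
\Pr[X^{(r+1)}>cs]\le\frac{\E[c^{-N}\mathbf 1[N\ge r+1]]}{\E[c^{-N}]}\le\frac{c^{-r-1}\Pr[N\ge r+1]}{c^{-r+1}/2}=\frac2{c^2}\Pr[X^{(r+1)}>s].
\]
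Integrating over $c\ge1$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hj}]
Let $E_l$ be the event that $l$ is the first index with $F([l])>x$. On $E_l$ we have $F([l])\le x+s$, so $F([N])>2x+s$ forces $F([N]\setminus[l])>x$. The latter event is independent of $E_l$ and has probability at most $\Pr[F([N])>x]$. Summing over $l$, with $\sum_l\Pr[E_l]=\Pr[F([N])>x]$, gives the lemma.
\end{proof}

\end{document}
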